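\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\C{\mathbb P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\wH}{\widetilde H}
\newcommand{\HSC}{\operatorname{HSC}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Sharp critical radii for excursion sets]{Sharp critical radii and the topology of excursion sets of holomorphic sections on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

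\begin{document}

\begin{abstract}
Let $(L,h)$ be a positive line bundle over a compact complex manifold of dimension $m$. For large $N$ and every $j<m$, we find the exact level at which excursion sets of unit sections of $L^N$ first acquire reduced homology in degree $j$. It is given by the $(j+1)$st focal radius of the Kodaira embedding, and its square tends to $2/(j+3)$. The case $j=0$ computes the critical radius, which J.~Sun had bounded from below. On a Riemann surface, holes first appear at a level whose square tends to $1/e$. We also find the level below which the number of components becomes unbounded, and the exponential rates of the corresponding probabilities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold $M$ of dimension $m\ge1$, and put $\omega=\frac i2\Theta_h$. We equip $H^0(M,L^N)$ with the $L^2$ inner product defined by $h^N$ and $\omega^m/m!$, and denote its dimension by $n+1$. A random section is a uniformly distributed point of the unit sphere $S_L^N$ of this space. If $\Pi_N$ is the Szeg\H{o} kernel, the normalized length of a section $s$ and its excursion sets are
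$$\psi_s(z)=\frac{|s(z)|_h}{\sqrt{\Pi_N(z,z)}},\qquad A_u(s)=\{z\in M:\psi_s(z)>u\}.$$

For large $N$, an orthonormal basis gives the Kodaira embedding $\Phi_N:M\to\CP^n$. We normalize the Fubini--Study metric to have diameter $\pi/2$ and put $\omega_N=\Phi_N^*\omega_{FS}$. The \emph{critical radius} $r_N$ is the largest $r$ such that the exponential map embeds the open normal disc bundle of $\Phi_N(M)$ of radius $r$.

Sun \cite{Sun} proved that $r_N\ge\rho_0$ for an unspecified constant $\rho_0(L,h)>0$. He deduced that for $\rho<\rho_0$ the sets $A_{\cos\rho}(s)$, $s\in S_L^N$, are empty or contractible, and he computed their expected Euler characteristic. He asked what happens beyond the critical radius, in particular when two components occur and what proportion of sections give $k$ components.

We determine $r_N$, together with a radius of the same kind in each homological degree. Homology has coefficients in $\Z/2$ throughout. For $j\ge0$ put
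$$r_{N,j}=\inf\{\rho\in(0,\pi/2):\ \wH_j(A_{\cos\rho}(s))\ne0\ \text{for some }s\in S_L^N\}.$$
Only the degrees $0\le j\le m$ occur, by the index bound of Andreotti and Frankel \cite{AF}, which is recalled in Section \ref{sec:euler}.

In the first theorem, $\min\HSC$ denotes the minimum of the holomorphic sectional curvature over all points and directions. It equals $4$ for $\omega_{FS}$.

\begin{theo}\label{theo:zero}
For all sufficiently large $N$ we have $r_N=r_{N,0}$ and
$$\cot^2r_N=2-\tfrac12\min\HSC(\omega_N)=2-\frac{\min\HSC(\omega)}{2N}+O(N^{-3}).$$
In particular $r_N\to\arctan(1/\sqrt2)$.
\end{theo}

The second theorem is our main result. The \emph{$k$th focal radius} of $\Phi_N(M)$ is the least length of a normal geodesic that contains $k$ focal points, counted with multiplicity. If a K\"ahler form is $\frac i2\partial\bar\partial\varphi$ with $\varphi=|z|^2+O(|z|^4)$, its curvature at $0$ is $R_{a\bar cb\bar d}=-\partial_a\partial_b\bar\partial_c\bar\partial_d\varphi(0)$. This tensor acts on complex symmetric bilinear forms by $(\RR Q)_{ab}=\sum_{c,d}R_{a\bar cb\bar d}Q_{cd}$. We write $\RR_N$ for the operator of $\omega_N$, and keep $R$ and $\RR$ for $\omega$. The singular values of $Q$ in a unitary frame are denoted by $\sigma_1(Q)\ge\dots\ge\sigma_m(Q)$, and $\langle Q,Q'\rangle=\sum Q_{ab}\overline{Q'_{ab}}$.

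\begin{theo}\label{theo:main}
\textup{(a)} For all sufficiently large $N$ and $0\le j\le m-1$, the radius $r_{N,j}$ equals the $(j+1)$st focal radius of $\Phi_N(M)$, and
$$\tan^2r_{N,j}=\min_{\sigma_{j+1}(Q)\ge1}\big\langle(2-\RR_N)^{-1}Q,Q\big\rangle=\frac{j+1}2+\frac{\kappa_j}{4N}+O(N^{-2}).$$
Here $Q$ ranges over the symmetric forms at all points of $(M,\omega_N)$, and $\kappa_j$ is the minimum of $\sum_{a,b\le j+1}R_{a\bar ba\bar b}$ over all unitary frames of $(M,\omega)$. In particular
$$\lambda_j:=\lim_{N\to\infty}\cos^2r_{N,j}=\frac2{j+3}.$$

\textup{(b)} The limit $\lambda_m:=\lim_{N\to\infty}\cos^2r_{N,m}$ exists and depends only on $m$. It equals $1/e$ when $m=1$, and in general
$$\frac2{e^2m}\le\lambda_m\le\frac2{em}.$$
\end{theo}

Thus $\lambda_0=2/3$ in all dimensions, while $\lambda_1=1/e$ on Riemann surfaces and $\lambda_1=1/2$ when $m\ge2$. The first two radii determine what Sun's formula measures. Put
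$$T_N(\rho)=\int_M\Big(\sum_{i=0}^mc_i(M)\big(1-Nc_1(L)\big)^{m-i}\Big)\big(\sin^2\rho+Nc_1(L)\cos^2\rho\big)^n.$$

\begin{theo}\label{theo:euler}
Let $N$ be sufficiently large. Then $\EE\chi(A_{\cos\rho})=T_N(\rho)$ for all $0<\rho<\pi/2$. Moreover:

\textup{(a)} If $\rho\le r_N$, every $A_{\cos\rho}(s)$ with $s\in S_L^N$ is empty or contractible, and $T_N(\rho)=\PP\{\sup\psi_s>\cos\rho\}$.

\textup{(b)} If $\rho\le r_{N,1}$, every component of every such set is contractible, and $T_N(\rho)$ is the expected number of components.

Neither the identity in \textup{(a)} nor that in \textup{(b)} holds on a longer interval of radii.
\end{theo}

The last theorem addresses Sun's question on components. We write $b_0$ for their number.

\begin{theo}\label{theo:comp}
Fix $0<u<1$.

\textup{(a)} If $0\le j\le m$ and $u^2<\lambda_j$, then
$$\lim_{N\to\infty}\frac1n\log\PP\{\wH_j(A_u)\ne0\}=\log\Big(1-\frac{u^2}{\lambda_j}\Big).$$
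If $u^2<2/3$, then also $\frac1n\log\PP\{b_0(A_u)=2\}\to\log(1-\frac32u^2)$.

\textup{(b)} If $u^2>\lambda_1$, then $b_0(A_u(s))$ is bounded uniformly for large $N$ and $s\in S_L^N$.

\textup{(c)} If $u^2<\lambda_1$, then for every $k\ge1$
$$\liminf_{N\to\infty}\frac1n\log\PP\{b_0(A_u)=k\}\ge\log\Big(1-\frac{u^2}{\lambda_1}\Big),$$
and the corresponding upper limit tends to the right-hand side as $k\to\infty$.
\end{theo}

Sun's method was carried over to spherical harmonics by Feng and Adler \cite{FA}, and to Riemannian random waves by Feng, Yao and Adler \cite{FYA}, who found the limit of the critical radius of eigenfunction embeddings. For the critical radius of real Segre--Veronese manifolds see \cite{BE}. The proof of Theorem \ref{theo:zero} follows the classical principle that a critical radius is attained at a focal point or at a bottleneck; see \cite{Aa}. These works do not treat the radii $r_{N,j}$ with $j\ge1$. In other settings, Gayet \cite{Ga} showed that most components of a high excursion set of a real Gaussian field are balls, and superlevel sets of Fock functions close to a coherent state are studied in \cite{GGRT}.

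Morse theory alone shows that $H_j$ vanishes below the $j$th focal radius. The content of Theorem \ref{theo:main}(a) is that the $j$-cells which appear at that radius cannot form a cycle before the next focal radius. We prove that a section of least norm at which a cycle appears is a positive combination of coherent states centred at its own critical points, and we then rule out such sections in the scaling limit. Minimum norm problems and their dual measures were used in \cite{AMS,AS} to study paths and holes in Gaussian excursion sets. The constant $1/e$ comes from an adaptation of the isoperimetric method of Nicola and Tilli \cite{NT}. The extension of the Euler characteristic formula to all levels is an instance of the equivalence between tube formulas and Euler characteristics \cite{TK}.

Two quantities are left undetermined. One is the exact value of $\lambda_m$ for $m\ge2$, for which $2/(e^2m)$ is a natural candidate. The other is the exact rate of $\PP\{b_0=k\}$ for an individual $k\ge3$.

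Section \ref{sec:szego} collects the kernel asymptotics. Section \ref{sec:euler} describes the critical points of $\psi_s$ and deduces Theorem \ref{theo:euler} from Theorems \ref{theo:zero} and \ref{theo:main}, which are proved in Section \ref{sec:radii}. Theorem \ref{theo:comp} is proved in Section \ref{sec:comp}.

\section{Szeg\H{o} Kernel}\label{sec:szego}

A \emph{coherent state} at $x\in M$ is a unit section $\phi_x$ orthogonal to all sections vanishing at $x$. It is unique up to a phase, and $\psi_s(x)=|\langle s,\phi_x\rangle|$. The normalized Szeg\H{o} kernel is $P_N(x,y)=|\langle\phi_x,\phi_y\rangle|$.

Given centres $p_N\in M$, take normal coordinates and preferred frames $e_L$ at $p_N$ as in \cite{SZ1,SZ3}, so that $|e_L|_h^2=\exp(-|z|^2+O(|z|^3))$ uniformly in the centre. For a section $s_N$ of $L^N$ put
$$f_N(z)=\Pi_N(p_N,p_N)^{-1/2}\,\frac{s_N}{e_L^N}\Big(\frac z{\sqrt N}\Big)=\langle s_N,k_z^N\rangle .$$
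The second equality defines the section $k^N_z$. Let $\K_N(z,w)=\langle k_w^N,k_z^N\rangle$. We identify the point $z/\sqrt N$ of the chart with $z\in\C^m$, so that $\psi_{s_N}^2(z)=|f_N(z)|^2/\K_N(z,z)$.

\begin{theo}[\cite{Z}; {\cite[Theorem 3.1]{SZ1}}; {\cite[\S2.2]{SZ3}}]\label{theo:kernel}
\

\textup{(a)} $\pi^mN^{-m}\Pi_N(x,x)=1+O(1/N)$ in $C^k(M)$ for every $k$.

\textup{(b)} For any centres, $\K_N(z,w)\to e^{z\cdot\bar w}$ locally uniformly on $\C^m\times\C^m$.

\textup{(c)} If $\sqrt N\,d(x_N,y_N)\to\infty$, then $P_N(x_N,y_N)\to0$.
\end{theo}

The limit in (b) is the reproducing kernel $k_w(z)=e^{z\cdot\bar w}$ of the Fock space $\F$ of entire functions with
$$\|f\|^2=\pi^{-m}\int_{\C^m}\psi_f^2<\infty,\qquad\psi_f(z):=|f(z)|e^{-|z|^2/2}.$$
The monomials are orthogonal in $\F$, with $\|z^\alpha\|^2=\alpha!$, and $\psi_f$ tends to $0$ at infinity. The unitary maps $f\mapsto e^{z\cdot\bar a-|a|^2/2}f(z-a)$ translate $\psi_f$, so any given point can be moved to the origin.

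A sequence $(s_N)$ of bounded norm has \emph{profile} $f$ at $(p_N)$ if $f_N\to f$ locally uniformly. Here $N$ may run through a subsequence.

\begin{lem}\label{lem:profile}
\textup{(a)} For any centres, a bounded sequence has a subsequence with a profile $f\in\F$. Along it, $\|f\|\le\liminf\|s_N\|$ and $\psi_{s_N}^2\to\psi_f^2$ in $C^\infty_{loc}(\C^m)$.

\textup{(b)} For any centres and any $f\in\F$, there is a sequence $(g_N)$ with profile $f$ and $\|g_N\|\to\|f\|$. It satisfies $\psi_{g_N}(x_N)\to0$ whenever $\sqrt N\,d(x_N,p_N)\to\infty$.

\textup{(c)} For every $B$ there is $R_0$ such that, for large $N$ and $\|s\|^2\le B$, the set $\{\psi_s\ge1\}$ is covered by at most $B$ balls of radius $R_0/\sqrt N$.
\end{lem}

\begin{proof}
Since $|f_N(z)|^2\le\|s_N\|^2\K_N(z,z)$, Montel's theorem and the Cauchy estimates give the convergence in (a). For a finite sum $g=\sum c_ak_{w_a}$ put $g^N=\sum c_ak^N_{w_a}$. Then
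\begin{equation}\label{eq:test}
\|g^N\|\to\|g\|,\qquad\langle s_N,g^N\rangle\to\sum\bar c_af(w_a).
\end{equation}
Such sums are dense in $\F$, so $f\in\F$ and $\|f\|\le\liminf\|s_N\|$.

The sequence $(g^N)$ has profile $g$, so density and a diagonal argument give the sequence in (b). By \eqref{eq:test} we have $\|g_N-g^N\|\to\|f-g\|$, which can be made arbitrarily small. The last assertion of (b) now follows from Theorem \ref{theo:kernel}(c).

For (c), let $l=\lfloor B\rfloor+1$. Suppose that $\psi_s\ge1$ at $l$ points $x_a$ whose mutual distances are at least $R_0/\sqrt N$. Choose phases with $\langle s,\phi_{x_a}\rangle\ge1$. Then $l^2\le B\|\sum\phi_{x_a}\|^2\le B(l+l^2\epsilon)$, where $\epsilon$ is arbitrarily small for large $R_0$ and $N$. This is impossible, so a maximal separated subset provides the cover.
\end{proof}

The functions $\psi_s^2$ and $\psi_f^2$ are real analytic. Hence they have finitely many critical values above any positive number, and their closed superlevel sets at positive levels have finitely many components. In particular, raising a positive level slightly makes it a regular value without changing the homotopy type of the open excursion set.

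\section{Expected Euler Characteristic}\label{sec:euler}

At a critical point of a real function, let $\nu$ be the number of \emph{nonnegative} eigenvalues of the Hessian. It is upper semicontinuous under convergence of the points and $C^2$ convergence of the functions. Critical points of $\psi_s$ are always understood to have positive value.

Fix $p\in M$. Choose an orthonormal basis $S_0,\dots,S_n$ such that $S_0=\phi_p$ and $S_{m+1},\dots,S_n$ vanish to second order at $p$. Then $z_a=S_a/S_0$, $1\le a\le m$, are coordinates which are unitary for $\omega_N$ at $p$, and
\begin{equation}\label{eq:Qi}
S_i/S_0=\tfrac12z^TQ_iz+O(|z|^3)\qquad(i>m)
\end{equation}
with $Q_i$ symmetric. If $s(p)\neq0$, then $p$ is critical for $\psi_s$ exactly when $s\perp S_1,\dots,S_m$. For $s=S_0+\sum_{i>m}c_iS_i$ we have
$$\log\psi_s=\tfrac12\Re(z^TQ_cz)-\tfrac12|z|^2+O(|z|^3),\qquad Q_c=\sum_{i>m}c_iQ_i .$$
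A unitary change of coordinates makes $Q_c$ diagonal with entries $\sigma_a(Q_c)$. So the Hessian has eigenvalues $-1\pm\sigma_a(Q_c)$, and
\begin{equation}\label{eq:nu}
\nu=\#\{a:\sigma_a(Q_c)\ge1\}\le m .
\end{equation}
The same computation applies to $f=f(0)(1+\frac12z^TQz+\cdots)\in\F$. Since $\|\frac12z^TQz\|^2=\frac12\sum\sigma_a(Q)^2$, every critical point $z$ of $\psi_f$ satisfies
\begin{equation}\label{eq:focknu}
\nu\le m,\qquad\|f\|^2\ge(1+\nu/2)\,\psi_f(z)^2 .
\end{equation}

We need Morse theory in a form that allows degenerate critical points.

\begin{lem}\label{lem:morse}
Let $U$ be a manifold without boundary and let $k\ge0$.

\textup{(a)} Let $\theta$ be smooth on $U$, let $b<a$, and let $\{\theta\ge b\}$ be compact. Suppose that $\nu\le k$ at all critical points with values in $[b,a]$. Then the inclusion $\{\theta>a\}\subset\{\theta>b\}$ is injective on $\wH_i$ for $i\ge k$ and surjective for $i>k$.

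\textup{(b)} Let $v<w$ be smooth, with $\{w\ge0\}$ compact. Suppose that $\nu\le k$ at all critical points of value $0$ of all the functions $(1-t)v+tw$, $0\le t\le1$. Then the same conclusion holds for $\{v>0\}\subset\{w>0\}$.

\textup{(c)} Suppose that the hypotheses of \textup{(a)} hold with $b=a-2\epsilon$, and that $\wH_k(\{\theta>a\})\ne0$. If $|\theta'-\theta|<\epsilon$, then $\wH_k(\{\theta'>a-\epsilon\})\ne0$.
\end{lem}

\begin{proof}
For (a) we show that the relative homology vanishes in degrees above $k$. If $a$ and $b$ are regular values, perturb $\theta$ to a Morse function between these levels. The bound $\nu\le k$ persists, so the larger set is obtained, up to homotopy, by attaching cells of dimension at most $k$. In general the hypothesis persists on a slightly longer interval $[b,a+\delta]$, and we take the direct limit over regular values decreasing to $a$ and to $b$.

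For (b), apply (a) on $[-1,0]$ to $\theta=v/(w-v)$, noting that $\theta+t=((1-t)v+tw)/(w-v)$. For (c), the injection in (a) factors through $\wH_k(\{\theta'>a-\epsilon\})$.
\end{proof}

Smoothness is needed only near $\{\theta\ge b\}$, so the lemma applies to $\psi_s$ and $\psi_f$ at positive levels. By \eqref{eq:nu}, it gives $H_j(A_u(s))=0$ for $j>m$.

\begin{proof}[Proof of Theorem \ref{theo:euler}, assuming Theorems \ref{theo:zero} and \ref{theo:main}]
Up to complex conjugation of the coordinates, $\Phi_N$ is the map $x\mapsto[\phi_x]$. Its normal geodesics at $p$ are $[\cos t\,S_0+\sin t\sum_{i>m}\xi_iS_i]$ with $|\xi|=1$. So, for unit $s$, the preimages of $[s]$ in the open normal disc bundle of radius $\rho<\pi/2$ correspond to the critical points of $\psi_s$ with value greater than $\cos\rho$.

The principal curvatures in the direction $\xi$ are $\pm\sigma_a(Q_\xi)$. The signed Jacobian of the normal exponential map in polar coordinates is therefore (see \cite[Chapter 7]{Gr})
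\begin{equation}\label{eq:jac}
J(t,\xi)=\cos t\,(\sin t)^{2(n-m)-1}\prod_{a=1}^m\big(\cos^2t-\sigma_a(Q_\xi)^2\sin^2t\big).
\end{equation}
For $0<t<\pi/2$, formula \eqref{eq:nu} with $c=\xi\tan t$ shows that $J$ vanishes exactly at the degenerate critical points, and has sign $(-1)^\nu$ at the others.

By Sard's theorem, for almost every $s$ all critical points are nondegenerate. For such $s$, Morse theory gives $\chi(A_{\cos\rho}(s))=\sum(-1)^\nu$, summed over the critical points in $A_{\cos\rho}(s)$. The area formula yields
$$\EE\chi(A_{\cos\rho})=\frac1{\operatorname{Vol}(\CP^n)}\int_0^\rho\!\!\int J(t,\xi)\,d\xi\,dt,$$
where $\xi$ ranges over the unit normal bundle. The right side is analytic in $\rho$. For small $\rho$ it is the normalized volume of the tube around $\Phi_N(M)$, and this volume is $T_N(\rho)$ by Gray's formula \cite[Theorem 7.20]{Gr}, as in \cite{Sun}. Hence the two agree for all $\rho<\pi/2$.

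If $\rho\le r_N$, a nonempty $A_{\cos\rho}(s)$ contains exactly one critical point, which is a nondegenerate maximum. This proves (a).

If $\rho\le r_{N,1}$, all critical points in $A_{\cos\rho}(s)$ have $\nu\le1$. This follows from \eqref{eq:nu} when $m=1$, and from Theorem \ref{theo:main}(a) when $m\ge2$. So $A_{\cos\rho}(s)$ has the homotopy type of a finite graph. It is an increasing union of excursion sets with $H_1=0$, so the graph is a forest. This proves (b).

For $j=0,1$, the definition of $r_{N,j}$ gives radii $\rho$ arbitrarily close to $r_{N,j}$ and unit sections $s$ with $\wH_j(A_{\cos\rho}(s))\ne0$. We may take $\cos\rho$ to be a regular value, and then the same holds for all nearby sections. Since $\lambda_0>\dots>\lambda_m$, all homology in degrees above $j$ still vanishes at these radii. For $j=0$ we get $\EE\chi=\EE b_0>\PP\{A_{\cos\rho}\ne\emptyset\}$. For $j=1$ we get $\EE\chi<\EE b_0$.
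\end{proof}

\section{Critical Radii}\label{sec:radii}

It is convenient to fix the level at $1$ and let the norm vary. Put
\begin{align*}
E_j^N&=\inf\{\|s\|^2:\wH_j(A_1(s))\ne0\}=1/\cos^2r_{N,j},\\
F_k^N&=\inf\{\|s\|^2:\psi_s\text{ has a critical point of value $1$ with }\nu\ge k\}.
\end{align*}
An empty infimum is $\infty$; thus $F^N_{m+1}=\infty$. By \eqref{eq:nu} and \eqref{eq:jac}, $F^N_k-1$ is the squared tangent of the $k$th focal radius. Our aim is to prove that $E_j^N=F_{j+1}^N$ for $j<m$ and large $N$.

\subsection{Focal Radii}

\begin{lem}\label{lem:focal}
For large $N$ and $1\le k\le m$,
$$F_k^N-1=\min_{\sigma_k(Q)\ge1}\langle(2-\RR_N)^{-1}Q,Q\rangle=\frac k2+\frac{\kappa_{k-1}}{4N}+O(N^{-2}).$$
Moreover $(F_1^N-1)^{-1}=2-\frac12\min\HSC(\omega_N)=2-\frac1{2N}\min\HSC(\omega)+O(N^{-3})$.
\end{lem}

\begin{proof}
In the coordinates of \eqref{eq:Qi}, the form $\omega_N$ has the potential
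$$\log\sum_{i=0}^n|S_i/S_0|^2=|z|^2-\tfrac12|z|^4+\tfrac14\sum_{i>m}|z^TQ_iz|^2+O(|z|^5).$$
Differentiating gives the Gauss equation $\RR_NQ=2Q-\sum_i\langle Q,Q_i\rangle Q_i$. Equivalently, the map $W:c\mapsto Q_c$ satisfies $WW^*=2-\RR_N$.

By Theorem \ref{theo:kernel}(a),
$$\omega_N/N=\omega+\tfrac i{2N}\partial\bar\partial\log\Pi_N(z,z)=\omega+O(N^{-2})$$
with all derivatives. Hence $\RR_N=\RR/N+O(N^{-3})$ in suitable unitary frames, and $2-\RR_N$ is invertible for large $N$. The least value of $|c|^2$ subject to $Wc=Q$ is $\langle(WW^*)^{-1}Q,Q\rangle$. Together with \eqref{eq:nu}, this gives the first equality.

Next, $(2-\RR_N)^{-1}=\frac12+\frac1{4N}\RR+O(N^{-2})$, so the minimizers $Q$ are bounded. Diagonalize a minimizer and write $Q=I_k+Q'$, where $I_k$ is diagonal with $k$ ones followed by zeros. The entries of $Q'$ are nonnegative, so $|Q|^2\ge k+|Q'|^2$. The minimum is thus at least
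$$\frac k2+\frac{\langle\RR I_k,I_k\rangle}{4N}+\frac{|Q'|^2}2-\frac{C|Q'|}N-\frac C{N^2}\ \ge\ \frac k2+\frac{\kappa_{k-1}}{4N}-\frac{C'}{N^2}.$$
Taking $Q=I_k$ in a frame that attains $\kappa_{k-1}$ gives the matching upper bound.

Finally, $\sigma_1(Q)=\max_{|v|=1}|v^TQv|$. Hence $(F_1^N-1)^{-1}$ is the maximum, over points and unit vectors $v$, of $\sum_i|v^TQ_iv|^2$. By the Gauss equation this sum is $2-\frac12\HSC(\omega_N)(v)$.
\end{proof}

\subsection{Degree Zero}

\begin{prop}\label{prop:zero}
For large $N$ we have $1/\cos^2r_N=F_1^N\le E_0^N$.
\end{prop}

\begin{proof}
The critical radius is at most the first focal radius. It therefore suffices to show that if $\|s\|^2<F_1^N$, then $\psi_s$ has at most one critical point with value at least $1$. Any such point is a nondegenerate maximum.

Suppose that some such $s$ has two of them, $p\ne q$. Choose $(s,p,q)$ with $\|s\|$ least. The minimum exists, because two critical points cannot converge to the same nondegenerate one.

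Let $s'$ be the component of $s$ orthogonal to $\phi_p$ and $\phi_q$. The function $\psi_{s-ts'}$ has the same values as $\psi_s$ at $p$ and $q$. For small $t>0$ it therefore has local maxima of value at least $1$ near both points. Minimality forces $s'=0$, so $s=a\phi_p+b\phi_q$, say with $b\ne0$.

For suitable phases,
$$4\le|\langle s,\phi_p+\phi_q\rangle|^2\le2F_1^N\,(1+P_N(p,q)).$$
Since $F_1^N\to3/2$, we have $P_N(p,q)>1/4$ for large $N$. By Theorem \ref{theo:kernel}(c), $\sqrt N\,d(p,q)$ is bounded.

In the basis adapted to $p$, both $s$ and $\phi_p$ are orthogonal to $S_1,\dots,S_m$, and hence so is $\phi_q$. Thus $p$ and $q$ are distinct critical points of $\psi_{\phi_q}^2=P_N(\cdot,q)^2$. In rescaled coordinates at $q$, this function converges in $C^2_{loc}$ to $e^{-|z|^2}$. The limit has just one critical point, and it is nondegenerate. This is a contradiction for large $N$.
\end{proof}

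\subsection{Higher Degrees}

We first derive an Euler--Lagrange equation for $E_j^N$ at a fixed $N$.

\begin{prop}\label{prop:EL}
Let $1\le j\le m$ and suppose that $E_j^N<F_{j+1}^N$. Then there are a section $s$ with $\|s\|^2=E_j^N$, a component $Y$ of $\{\psi_s\ge1\}$, and a positive measure $\mu$ of mass $E_j^N$ on
$$Z=\{z\in Y:\ \psi_s(z)=1,\ d\psi_s(z)=0,\ \nu\ge j\},$$
such that $s=\int_Z\phi_z\,d\mu(z)$. The phases are fixed by $\langle s,\phi_z\rangle=1$.
\end{prop}

\begin{proof}
Take $s_i\to s$ with $H_j(A_1(s_i))\ne0$ and $\|s\|^2=E_j^N\ge1$. Choose open neighbourhoods, with disjoint closures, of the finitely many components of $\{\psi_s\ge1\}$. Their union contains $A_1(s_i)$ for large $i$. Passing to a subsequence, we find one component $Y$, with neighbourhood $U$, such that $H_j(U\cap A_1(s_i))\ne0$ for all $i$.

The set $Z$ is compact and $\langle s,\phi_z\rangle=1$ on it. So the convex cone generated by $\{\phi_z:z\in Z\}$ is closed; it is $\{0\}$ if $Z$ is empty. If $s$ lies in this cone we obtain $\mu$, and pairing with $s$ gives its mass. We assume that $s$ is outside the cone and construct a section of norm less than $\|s\|$ whose excursion set still has $H_j\ne0$.

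By separation there is $g$ with $\Re\langle g,s\rangle<0\le\Re\langle g,\phi_z\rangle$ for $z\in Z$. After adding a small positive multiple of $s$ to $g$, both inequalities are strict. Then $\partial_\tau\psi^2_{s+\tau g}|_{\tau=0}$ is positive on $Z$. Choose a smooth $\eta:M\to[0,1]$ which is supported where this derivative is positive and equals $1$ on an open set $O\supset Z$. There are constants $\alpha,\beta>0$ such that, for all small $\tau>0$ and large $i$, the function $D=\psi^2_{s_i+\tau g}-\psi^2_{s_i}$ satisfies
\begin{equation}\label{eq:D}
D\ge\alpha\tau\ \text{ on }\supp\eta,\qquad|D|\le\beta\tau\ \text{ on }M.
\end{equation}

We have $\|s\|^2<F^N_{j+1}$, and $\nu$ is upper semicontinuous. Hence $\psi_s^2-1$ has a convex neighbourhood $\mathcal V$ in $C^2(M)$ whose members have the following properties. They are negative on $\partial U$. Their critical points of value $0$ in $U$ have $\nu\le j$. Those in $U\setminus O$ have $\nu\le j-1$.

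Choose $0<\delta'<\delta<\alpha\tau$ such that $[1+\delta-\delta',1+\delta]$ consists of regular values of $\psi^2_{s_i+\tau g}$. Put
$$v_0=\psi_{s_i}^2-1,\qquad v_1=\psi^2_{s_i+\tau g}-1-\delta,\qquad w=v_1+\delta'+(\alpha+\beta)\tau(1-\eta).$$
Then $w>v_1$, and \eqref{eq:D} gives $w>v_0$. Fix $\tau$ small, and then $i$ large, so that $v_0,v_1,w\in\mathcal V$ and $\|s_i+\tau g\|^2<E_j^N$. Consider the maps
$$H_j(U\cap\{v_0>0\})\longrightarrow H_j(U\cap\{w>0\})\longleftarrow H_j(U\cap\{v_1>0\}).$$
The first is injective, by Lemma \ref{lem:morse}(b) with $k=j$. On $O$, the convex combinations of $v_1$ and $w$ are $v_1+t\delta'$, and these have no critical points of value $0$. So Lemma \ref{lem:morse}(b) with $k=j-1$ shows that the second map is surjective.

It follows that $H_j(U\cap\{v_1>0\})\ne0$. This set is a union of components of $A_1\big((s_i+\tau g)/\sqrt{1+\delta}\big)$, which contradicts the definition of $E_j^N$.
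\end{proof}

The next proposition shows that solutions of the limiting equation have large norm.

\begin{prop}\label{prop:fock}
Let $j\ge1$, let $f\in\F$, and let $Y\subset\{\psi_f\ge1\}$ be compact and connected. For $w\in Y$ put $\phi_w=\frac{f(w)}{|f(w)|}e^{-|w|^2/2}k_w$. Suppose that $f=\int\phi_w\,d\mu(w)$, where $\mu$ is a positive measure on $Y$ of mass $E\in(0,\infty)$. Suppose also that every point of $\supp\mu$ is a critical point of $\psi_f$ of value $1$ with $\nu\ge j$. Then
$$E\ge ej/2\qquad\text{and}\qquad E>2.$$
\end{prop}

\begin{proof}
We have $\langle f,\phi_w\rangle=\psi_f(w)$, and so $\|f\|^2=E$. After a translation, $0\in\supp\mu$. Put $G(z,w)=\langle\phi_w,\phi_z\rangle$, so that $|G(z,w)|=e^{-|z-w|^2/2}$.

For $z\in\supp\mu$ we have $G(z,w)=\phi_w(z)/f(z)$, and the critical point equation is $\partial f(z)=\bar zf(z)$. The formula for $f$ and its derivative therefore give
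\begin{equation}\label{eq:moments}
\int G(z,w)\,d\mu(w)=1,\qquad\int\bar w\,G(z,w)\,d\mu(w)=\bar z\qquad(z\in\supp\mu).
\end{equation}
Differentiating twice at $0$ gives
$$Q:=\partial^2f(0)/f(0)=\int\bar w\bar w^T\,G(0,w)\,d\mu(w).$$
At least $j$ singular values of $Q$ are $1$ or more. Taking trace norms, we obtain the first inequality:
$$j\le\int|w|^2e^{-|w|^2/2}\,d\mu(w)\le\frac2eE .$$

Now suppose that $E\le2$. For $z,w\in Y$,
$$4\le|\langle f,\phi_z+\phi_w\rangle|^2\le2\,(2+2\Re G(z,w)),$$
so $\Re G\ge0$ on $Y\times Y$. Hence $G=e^\Lambda$, where $\Lambda=-\frac12|z-w|^2+i\theta(z,w)$ and $\theta$ is continuous with values in $[-\pi/2,\pi/2]$.

By the definition of $G$, the continuous function
$$\theta(z,w)-\Im(z\cdot\bar w)-\theta(z,0)+\theta(w,0)$$
takes values in $2\pi\Z$. It vanishes on the diagonal, and $Y\times Y$ is connected, so it vanishes identically. Thus
$$\Lambda(z,w)=z\cdot\bar w+b(z)+\overline{b(w)},\qquad b(z)=-\tfrac12|z|^2+i\theta(z,0).$$
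Using \eqref{eq:moments} and $G(w,z)=\overline{G(z,w)}$, we get
$$\iint G\Lambda\,d\mu\,d\mu=\int\big(|z|^2+b(z)+\overline{b(z)}\big)\,d\mu(z)=0.$$
On the other hand, since $|\theta|\le\pi/2$,
$$\Re(G\Lambda)=-e^{-|z-w|^2/2}\big(\tfrac12|z-w|^2\cos\theta+\theta\sin\theta\big)<0\qquad(z\ne w).$$
So $\mu$ is a point mass at $0$. Then $f$ is constant and $Q=0$, contrary to $j\ge1$.
\end{proof}

\begin{cor}\label{cor:lower}
For $1\le j\le m-1$ and large $N$ we have $E_j^N\ge F_{j+1}^N$. Moreover $\liminf E_m^N\ge\max(2,em/2)$.
\end{cor}

\begin{proof}
Let $1\le j\le m$. Suppose that, along a subsequence, $E_j^N<F^N_{j+1}$ and $E_j^N\to E<\infty$. Take $s_N,Y_N,\mu_N$ from Proposition \ref{prop:EL} and rescale at a point of $Y_N$. The sets $Y_N$ are connected, so after rescaling they are uniformly bounded by Lemma \ref{lem:profile}(c).

Pass to a subsequence along which $s_N$ has a profile $f$, the sets $Y_N$ converge in the Hausdorff metric, and the measures $\mu_N$ converge weakly. The limit set $Y\subset\{\psi_f\ge1\}$ is compact and connected, and the limit measure $\mu$ has mass $E$. Each point of $\supp\mu$ is a limit of points of $\supp\mu_N$. It is therefore a critical point of $\psi_f$ of value $1$ with $\nu\ge j$.

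The equation for $s_N$ reads
$$f_N(z)=\int f_N(w)\,\frac{\K_N(z,w)}{\K_N(w,w)}\,d\mu_N(w),$$
and its limit is $f=\int\phi_w\,d\mu(w)$. By Proposition \ref{prop:fock}, $E\ge ej/2$ and $E>2$. For $j=m$ this is the second assertion.

If $j<m$, Lemma \ref{lem:focal} gives $E\le(j+3)/2$. For $j=1$ this contradicts $E>2$. For $j\ge2$ it contradicts $E\ge ej/2>(j+3)/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:zero} and \ref{theo:main}\textup{(a)}]
In view of Lemma \ref{lem:focal}, Proposition \ref{prop:zero} and Corollary \ref{cor:lower}, it remains to prove $E_j^N\le F_{j+1}^N$ for $0\le j\le m-1$. The same results show that $F^N_{j+1}<\min(F^N_{j+2},E^N_{j+1})$ for large $N$. Let $B$ lie strictly between these two numbers.

Take a section $S_0+\sum_{i>m}c_iS_i$ attaining $F^N_{j+1}$, and multiply $c$ by a number slightly greater than $1$. The resulting section $s$ has $\|s\|^2<B<F^N_{j+2}$. By \eqref{eq:nu}, it has a nondegenerate critical point of value $1$ with $\nu=j+1$. After a small perturbation and a rescaling, we may also assume that all its critical points are nondegenerate.

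For small $\epsilon>0$, Morse theory gives $H_{j+1}(A_{1-\epsilon}(s),A_{1+\epsilon}(s))\ne0$. But $H_{j+1}(A_{1-\epsilon}(s))=0$, because $B<E^N_{j+1}$. The exact sequence of the pair gives $\wH_j(A_{1+\epsilon}(s))\ne0$. Hence $E_j^N<B$, and we let $B$ decrease to $F^N_{j+1}$.
\end{proof}

\subsection{Top Degree}\label{sec:top}

Put
$$E_*=\inf\{\|f\|^2:f\in\F,\ H_m(\{\psi_f>1\})\ne0\}.$$
This number depends only on $m$.

To produce examples we use the following observation. Suppose that $\psi_f$ attains its maximum exactly on a compact submanifold $X$. If $a$ is slightly less than the maximum, then $\{\psi_f>a\}$ lies in a tubular neighbourhood of $X$, so the homology of $X$ injects into its homology. Also $a$ is a regular value and each component of $\{\psi_f>a\}$ meets $X$, since the maximum is an isolated critical value.

For $f=z_1^2+\dots+z_m^2$ we have $\|f\|^2=2m$ and $\max\psi_f^2=4/e^2$. The maximum is attained on the closed $m$-manifold $\{e^{it}x:t\in\R,\ x\in\R^m,\ |x|^2=2\}$. Thus $E_*\le e^2m/2$. When $m=1$, the function $f=z$ gives $E_*\le e$ in the same way.

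\begin{prop}\label{prop:top}
$E_m^N\to E_*$ as $N\to\infty$.
\end{prop}

\begin{proof}
Let $(s_N)$ have profile $f$, and let $0<\epsilon<1/4$. Take a ball $U$ about $0$ outside which $\psi_f<1/4$. For large $N$ we have $|\psi_{s_N}-\psi_f|<\epsilon$ on $\overline U$. At levels above $1/2$, the part in $U$ of an excursion set of either function is then a union of components. Since $\nu\le m$ always holds, Lemma \ref{lem:morse}(c) applies on $U$ with $k=m$, with either function as $\theta$.

Suppose that $H_m(\{\psi_f>1\})\ne0$, and take $s_N=g_N$ from Lemma \ref{lem:profile}(b). Then $H_m(A_{1-\epsilon}(g_N))\ne0$ for large $N$. This gives $\limsup E_m^N\le E_*$.

Conversely, take $s_N$ with $H_m(A_1(s_N))\ne0$ and $\|s_N\|^2\to\liminf E_m^N$ along a subsequence. Rescale at a point of a component with $H_m\ne0$, and pass to a profile $f$. That component lies in $U$, so $H_m(\{\psi_f>1-\epsilon\})\ne0$. Therefore $(1-\epsilon)^2E_*\le\|f\|^2\le\liminf E_m^N$.
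\end{proof}

Together with Corollary \ref{cor:lower}, this proves Theorem \ref{theo:main}(b), except for the inequality $E_*\ge e$ when $m=1$.

\subsection{Riemann Surfaces}

We apply the isoperimetric argument of \cite{NT} separately inside and outside a hole.

\begin{prop}
If $m=1$, $f\in\F$ and $H_1(\{\psi_f>1\})\ne0$, then $\|f\|^2\ge e$.
\end{prop}

\begin{proof}
Put $v=\log|f|^2-|z|^2$. The set $\{v>0\}$ contains a Jordan curve whose interior $D$ is not contained in $\{v>0\}$. Since $v$ is superharmonic away from the zeros of $f$, the domain $D$ contains $k\ge1$ zeros, counted with multiplicity.

For $\tau>0$ consider the bounded open sets
$$\Omega_\tau=D\cup\{v>-\tau\},\qquad I_\tau=D\cap\{v<-\tau\}.$$
Write their areas as $\pi(k+x(\tau))$ and $\pi(k-y(\tau))$. The functions $x$ and $y$ are nondecreasing, and $\{v>-\tau\}$ has area $\pi(x+y)$.

Each of the two sets contains exactly $k$ zeros, and $\Delta v=4\pi\sum_{f(a)=0}\delta_a-4$. If $-\tau$ is a regular value, Green's formula gives
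$$\int_{\partial\Omega_\tau}|\nabla v|=4\pi x,\qquad\int_{\partial I_\tau}|\nabla v|=4\pi y .$$
In particular $x,y>0$. By the coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality, for almost every $\tau$,
$$\pi x'=\int_{\partial\Omega_\tau}\frac1{|\nabla v|}\ge\frac{\operatorname{length}(\partial\Omega_\tau)^2}{4\pi x}\ge\frac{\pi(k+x)}x\ge\frac{\pi(1+x)}x.$$
In the same way $y'\ge(k-y)/y\ge(1-y)/y$. Since $x$ and $y$ are monotone, we may integrate these inequalities. We obtain $x-\log(1+x)\ge\tau$, and either $y\ge1$ or $-y-\log(1-y)\ge\tau$.

Let $t_-<1<t_+$ be the roots of $t-1-\log t=\tau$. Then $x\ge t_+-1$ and $y\ge1-t_-$. So the area of $\{\psi_f^2>e^{-\tau}\}$ is at least $\pi(t_+-t_-)$, which is the area of the corresponding set for $f_0=\sqrt e\,z$. Since $\max\psi_{f_0}=1$, integration over the levels gives $\|f\|^2\ge\|f_0\|^2=e$.
\end{proof}

This completes the proof of Theorem \ref{theo:main}.

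\section{Number of Components}\label{sec:comp}

For a fixed unit section $g$ and $0\le c\le1$, a random $s\in S_L^N$ satisfies
\begin{equation}\label{eq:cap}
\PP\{|\langle s,g\rangle|^2\ge c\}=(1-c)^n.
\end{equation}
We combine this with nets, as in \cite{SZ2}. Since $\omega_N\le CN\omega$, the set of all coherent states, with all phases, has $\epsilon$-nets of size polynomial in $N$ and $1/\epsilon$. Recall also that $n$ is of order $N^m$.

\subsection{Upper Bounds}

Let $\|s\|_d$ be the supremum of $|\langle s,g\rangle|$ over all $g=\sum_{a=1}^dc_a\phi_{x_a}$ with $|c_a|\le d$ and $\|g\|\le1$. It is nondecreasing in $d$ and at most $\|s\|$. For fixed $d$ and $\epsilon$, these $g$ have an $\epsilon$-net of size polynomial in $N$. So \eqref{eq:cap} and a union bound give
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac1n\log\PP\{\|s\|_d^2\ge c\}\le\log(1-c)\qquad(0<c<1).
\end{equation}

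\begin{prop}\label{prop:conc}
Fix $0<u<1$.

\textup{(a)} If $0\le j\le m$ and $0<c<u^2/\lambda_j$, there is $d$ such that $\|s\|_d^2>c$ whenever $N\ge d$, $s\in S_L^N$ and $\wH_j(A_u(s))\ne0$.

\textup{(b)} If $0<c<u^2/\lambda_1$, there is $d$ such that $\|s\|_d^2>c$ whenever $N\ge d$, $s\in S_L^N$ and $b_0(A_u(s))\ge d$.
\end{prop}

\begin{proof}
Put $j=1$ in case (b). Suppose that the assertion fails, and divide the counterexamples by $u$. This gives a bounded sequence $s_N$ and integers $d_N\to\infty$ such that
\begin{equation}\label{eq:small}
\|s_N\|^2_{d_N}\le c/u^2<1/\lambda_j,
\end{equation}
while $\wH_j(A_1(s_N))\ne0$ in case (a), and $b_0(A_1(s_N))\ge d_N$ in case (b). By \eqref{eq:test}, every profile $f$ of a subsequence satisfies $\|f\|^2<1/\lambda_j$. Given such a profile, we let $g_N$ be the sequence of Lemma \ref{lem:profile}(b) with the same centres.

(a) If $j\ge1$, rescale at a point of a component with $H_j\ne0$. If $j=0$, rescale at any point of $A_1(s_N)$. In the latter case the whole rescaled set stays bounded. Otherwise it would contain points $x,y$ with $P_N(x,y)\to0$ along a subsequence. Testing against $(\phi_x+\phi_y)/\|\phi_x+\phi_y\|$ with suitable phases would give $\|s_N\|_{d_N}^2\ge2-o(1)$, contrary to \eqref{eq:small}.

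In both cases we obtain a profile $f$ and a ball $U$ such that $\psi_f<1/4$ outside $U$ and $\wH_j(U\cap A_1(s_N))\ne0$ for large $N$. Choose $0<\epsilon<1/4$ with $\|f\|^2<(1-2\epsilon)^2/\lambda_j$. By \eqref{eq:focknu}, the critical points of $\psi_f$ with value at least $1-2\epsilon$ have $\nu\le j$. The same then holds for $\psi_{s_N}$ on $U$ when $N$ is large.

Lemma \ref{lem:morse}(c) gives $\wH_j(A_{1-\epsilon}(g_N))\ne0$. Thus $E_j^N\le\|g_N\|^2/(1-\epsilon)^2$, which contradicts $E_j^N\to1/\lambda_j$.

(b) Every component contains a local maximum. By Lemma \ref{lem:profile}(c), we can choose centres, a profile $f$ and a point $z_0$ such that each neighbourhood of $z_0$ contains an unbounded number of these maxima as $N\to\infty$. Then $z_0$ is a critical point of $\psi_f$ with some value $a\ge1$.

By \eqref{eq:focknu}, every critical point of value $a$ has $\nu\le1$. Near such a point, choose linear coordinates $(x,y)\in\R\times\R^{2m-1}$ in which $\partial_y^2\psi_f^2$ is negative definite. The equation $\partial_y\psi_f^2=0$ defines an analytic arc $y=y(x)$. The nearby critical points correspond to the zeros of $q'$, where $q(x)=\psi_f^2(x,y(x))$. There are two possibilities.

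If $q$ is not constant, then $q'$ vanishes to finite order, and the critical point is isolated. The same reduction for $\psi_{s_N}^2$ gives functions $q_N\to q$ in $C^\infty$. By Rolle's theorem, $\psi_{s_N}$ then has a bounded number of critical points in a fixed neighbourhood.

If $q$ is constant, then the critical set is locally the arc, and $\psi_f<a$ at nearby points off the arc.

The point $z_0$ must be of the second kind. The points of the second kind are the non-isolated critical points of value $a$. They form a compact one-dimensional manifold without boundary, so $z_0$ lies on a circle $\Gamma$ of such points.

Take a thin tubular neighbourhood $V$ of $\Gamma$, and a number $a'<a$ such that $\psi_f<a'$ on $\partial V$. For large $N$, the set $V\cap A_{a'}(g_N)$ is a union of components of $A_{a'}(g_N)$ and contains $\Gamma$. The class of $\Gamma$ is nonzero in $H_1(V)$, so $E_1^N\le\|g_N\|^2/a'^2$. Letting $N\to\infty$ and then $a'\to a$ gives $\|f\|^2\ge1/\lambda_1$, a contradiction.
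\end{proof}

\subsection{Lower Bounds}

\begin{lem}\label{lem:lower}
Let $0\ne f\in\F$, let $a>0$ be a regular value of $\psi_f$, and suppose that $c:=u^2\|f\|^2/a^2<1$. Then
$$\liminf_{N\to\infty}\frac1n\log\PP\big\{A_u(s)\text{ is diffeomorphic to }\{\psi_f>a\}\big\}\ge\log(1-c).$$
\end{lem}

\begin{proof}
After scaling $f$ we may assume $a=u$, so that $\|f\|^2=c$. Take $g_N$ from Lemma \ref{lem:profile}(b) and write
$$s=\zeta\,\frac{g_N}{\|g_N\|}+\sqrt{1-|\zeta|^2}\,s'.$$
Here $s'$ is uniform on the unit sphere of $g_N^\perp$ and is independent of $\zeta$. Consider the event
$$c\le|\zeta|^2\le c+1/n,\qquad\sup\psi_{s'}\le N^{-1/4}.$$
By \eqref{eq:cap}, the first condition has probability at least a constant times $(1-c)^n$. Using an $\frac12N^{-1/4}$-net of coherent states, the second fails with probability at most $N^C(1-\frac14N^{-1/2})^{n-1}$, which tends to $0$.

Take any sequence $s_N$ from these events, and adjust its phases so that $\zeta>0$. It has profile $f$, and $\psi_{s_N}(x_N)\to0$ whenever $\sqrt N\,d(x_N,p_N)\to\infty$. So the rescaled sets $A_u(s_N)$ stay bounded. Since $u$ is a regular value, they are diffeomorphic to $\{\psi_f>u\}$ for large $N$. The sequence was arbitrary, so this holds on the whole event for large $N$.
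\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:comp}]
Part (b) is Proposition \ref{prop:conc}(b) with $c=1$, because $\|s\|_d\le1$ on $S_L^N$. The upper bounds in (a) and (c) follow from Proposition \ref{prop:conc} and \eqref{eq:upper}.

For the lower bounds we apply Lemma \ref{lem:lower}. We need sets $\{\psi_f>a\}$ of the required type, with $\|f\|^2/a^2$ at most slightly greater than $1/\lambda_j$ in (a), or $1/\lambda_1$ in (c). For $j=m$ in (a), they exist by the definition of $E_*=1/\lambda_m$. In the remaining cases we take $a$ just below $\max\psi_f$ and use the observation in Section \ref{sec:top}.

For (a) with $j<m$, take
$$f=1+\frac\sigma2(z_1^2+\dots+z_{j+1}^2),\qquad\sigma>1.$$
We have $|f|\le1+\frac\sigma2|z|^2$, with equality exactly on $\R^{j+1}\times\{0\}$. So $\max\psi_f>1$, and the maximum is attained exactly on the $j$-sphere $|z|^2=2-2/\sigma$ in this subspace. Also $\|f\|^2=1+\sigma^2(j+1)/2\to1/\lambda_j$ as $\sigma\to1$. For $j=0$ the excursion set has exactly two components.

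For (c), take
$$f=z+\epsilon z^{k+1}\quad(m=1),\qquad f=1+\sigma z_1z_2+\epsilon z_1^k\quad(m\ge2),$$
where $\sigma>1$ and $\epsilon>0$ is small. When $m\ge2$, the other coordinates vanish at every maximum of $\psi_f$. Replacing each variable by its modulus gives a majorant of $\psi_f$. For $\epsilon=0$ this majorant has a unique maximum, which is nondegenerate and occurs at positive moduli. The same therefore holds for small $\epsilon$.

At those moduli, $\psi_f$ equals the majorant exactly when $z^k>0$ in the first case, and when $z_1^k>0$ and $z_1z_2>0$ in the second. So $\psi_f$ attains its maximum at exactly $k$ points, and the excursion set has exactly $k$ components. As $\epsilon\to0$, and then $\sigma\to1$, the ratio $\|f\|^2/\max\psi_f^2$ tends to $e$ for $m=1$ and to $2$ for $m\ge2$. In both cases the limit is $1/\lambda_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} E. Aamari, J. Kim, F. Chazal, B. Michel, A. Rinaldo and L. Wasserman, \emph{Estimating the reach of a manifold}, Electron. J. Stat. 13 (2019); arXiv:1705.04565.

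\bibitem{AMS} R. J. Adler, E. Moldavskaya and G. Samorodnitsky, \emph{On the existence of paths between points in high level excursion sets of Gaussian random fields}, Ann. Probab. 42 (2014); arXiv:1204.0206.

\bibitem{AS} R. J. Adler and G. Samorodnitsky, \emph{Climbing down Gaussian peaks}, Ann. Probab. 45 (2017); arXiv:1501.07151.

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959).

\bibitem{BE} P. Breiding and S. Eggleston, \emph{Reach of Segre--Veronese manifolds}, arXiv:2307.04224.

\bibitem{FA} R. Feng and R. J. Adler, \emph{Critical radius and supremum of random spherical harmonics}, Ann. Probab. 47 (2019), 1162--1184.

\bibitem{FYA} R. Feng, D. Yao and R. J. Adler, \emph{Critical radii and suprema of random waves over Riemannian manifolds}, arXiv:2501.10798.

\bibitem{Ga} D. Gayet, \emph{Asymptotic topology of excursion and nodal sets of Gaussian random fields}, arXiv:2104.05276.

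\bibitem{GGRT} J. G\'omez, A. Guerra, J. P. G. Ramos and P. Tilli, \emph{Stability of the Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. 236 (2024); arXiv:2307.09304.

\bibitem{Gr} A. Gray, \emph{Tubes}, second edition, Progress in Mathematics 221, Birkh\"auser, 2004.

\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. 230 (2022); arXiv:2106.03423.

\bibitem{SZ1} B. Shiffman and S. Zelditch, \emph{Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds}, J. Reine Angew. Math. 544 (2002).

\bibitem{SZ2} B. Shiffman and S. Zelditch, \emph{Random polynomials of high degree and Levy concentration of measure}, Asian J. Math. 7 (2003); arXiv:math/0303335.

\bibitem{SZ3} B. Shiffman and S. Zelditch, \emph{Number variance of random zeros on complex manifolds}, Geom. Funct. Anal. 18 (2008); arXiv:math/0608743.

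\bibitem{Sun} J. Sun, \emph{Expected Euler characteristic of excursion sets of random holomorphic sections on complex manifolds}, Indiana Univ. Math. J. 61 (2012); arXiv:1103.4598.

\bibitem{TK} A. Takemura and S. Kuriki, \emph{On the equivalence of the tube and Euler characteristic methods for the distribution of the maximum of Gaussian fields over piecewise smooth domains}, Ann. Appl. Probab. 12 (2002).

\bibitem{Z} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices 1998, no. 6.

\end{thebibliography}

\end{document}
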